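# Simulating the Gross-Neveu Model with Exponentially Many Flavors on a Quantum Computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study real-time evolution in the $N$-flavor lattice Gross-Neveu model. Existing circuits assign a qubit to every flavor at every site, and existing symmetry reductions save memory but still take time polynomial in $N$. We prove that at fixed 't Hooft coupling the evolution on $L$ sites for a time $t$ can be simulated to error $\epsilon$ with $(1+t)\,\mathrm{poly}\big(L,\log(N(2+t)/\epsilon)\big)$ gates, including preparation of the initial state. This state may be any product of Slater determinants with a bounded number of distinct factors. The number of qubits is also polylogarithmic in $N$. No $1/N$ expansion is made: the mean-field flow serves as an exact interaction picture in which the fluctuations have a strength that does not grow with $N$. The algorithm gives access to return probabilities, occupation statistics and out-of-time-ordered correlators (OTOCs).

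## 1 Introduction

Real-time dynamics of interacting field theories is one of the main targets of quantum computation in high-energy physics. Progress depends on how the cost grows with the volume, the evolution time and the number of fields. The last of these matters in particular for the Gross-Neveu model [1], whose analytic theory is organized around a large number $N$ of flavors.

Asaduzzaman, Catterall, Meurice and Toga [2], building on [3], ran Trotter circuits for this model on superconducting and trapped-ion processors. Their circuits use $NL$ qubits and $O(N^2L)$ gates per step, and they identified the couplings between flavors as an obstacle to scaling. Chowdhury et al. [4] have since reached more than a hundred qubits, with a depth per step that grows with $N$ but not with $L$. Bakalov et al. [5] bounded the cost of higher-order product formulas and of qubitization at large $N$. All of these constructions need a number of gates at least linear in $N$.

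Two recent works use symmetry to compress related problems. Lutz, Trivedi and Cirac [6] simulate $N$ permutation-symmetric qudits with $O(\log N)$ qubits, in time polynomial in $N$. Iyer, Jain, Jordan and Somma [7], following a proposal of Zalka [8], implement group elements in the totally symmetric representations of $SU(n)$ with polylogarithmically many gates. This handles bilinear Hamiltonians and kicked systems, but not continuous evolution under non-commuting hopping and interaction terms.

In this paper we simulate the interacting model with a gate count polynomial in $L$ and $\log N$, and nearly linear in time. To our knowledge no earlier algorithm has this scaling.

Several ingredients are known.

- The classical phase space of large-$N$ Gross-Neveu models goes back to Berezin [9]. Our encoding is the Bargmann realization of a unitary-group representation [10, 11].
- The first-order operator of Section 4.2 is a prequantum, or Koopman-van Hove, operator [12, 13]. Joseph [14] proposed operators of this type for simulating classical dynamics on quantum computers.
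- We use the interaction-picture Dyson series of Low and Wiebe [15], the amplification method of Berry et al. [16], and an extension of the Gaussian resampling idea of Kitaev and Webb [17].

The new step is to take the prequantum evolution as the interaction picture for the exact quantum problem. We prove that the remainder can be made bounded uniformly in $N$, and that every operation, including state preparation, has a circuit of polylogarithmic size.

## 2 Steps to simulate a large-$N$ model with a quantum computer

The usual procedure applies a Jordan-Wigner transformation and then a product formula. We replace it by the following steps.

- **Encoding.** The fermionic state is represented exactly by a function of a complex matrix $Z$ whose size does not depend on $N$. The entries of $Z$ are stored in binary.
- **Splitting.** The Hamiltonian is written as a first-order operator, which moves $Z$ along the mean-field trajectories, plus squares of fluctuation operators divided by $N$.
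- **Bounding the fluctuations.** On every physical state the fluctuations have size about $\sqrt N$. Their squares can therefore be replaced by a short sum of unitaries whose total weight does not grow with $N$.
- **Time evolution.** Each term of the Dyson series is then a change of variables times a phase. Both are computed by solving an ordinary differential equation in superposition.
- **Measurement.** Exponentials of fermion bilinears act as linear changes of variables, so they can be inserted in interference or phase-estimation circuits.

## 3 Gross-Neveu model

The staggered Hamiltonian studied in [2] is

$$
H=\sum_{x=1}^L\Big[\sum_{f=1}^N\Big(i\chi^{f\dagger}_x(\chi^f_{x+1}-\chi^f_{x-1})+m(-1)^x\chi^{f\dagger}_x\chi^f_x\Big)+G^2n_x^2\Big],\qquad n_x=\sum_f\chi^{f\dagger}_x\chi^f_x .
$$

The 't Hooft coupling is $\lambda=NG^2$. For a Hermitian $L\times L$ matrix $A$, write $\hat A=\sum_{f,x,y}A_{xy}\chi^{f\dagger}_x\chi^f_y$. We treat the larger family

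$$
H=\hat h+\frac1N\sum_{a=1}^M g_a\hat A_a^2,\qquad \|A_a\|\le1,\qquad \|h\|+\sum_a|g_a|\le E, \tag{1}
$$

with real $g_a$. For the Gross-Neveu model the $A_a$ project onto single sites, $g_a=\lambda$, and we may take $E=2+|m|+L|\lambda|$. The family also contains the Thirring model of [5], higher-dimensional lattices and position-dependent couplings.

Divide the flavors into $K$ groups of sizes $N_b$. Every flavor in group $b$ starts in the Slater determinant $|\varphi_b\rangle$ whose orbitals are the orthonormal columns of an $L\times k_b$ matrix $\varphi_b$:

$$
\Psi_\varphi=\bigotimes_{b=1}^K|\varphi_b\rangle^{\otimes N_b},\qquad k=\sum_bk_b\le KL . \tag{2}
$$

Free and mean-field vacua have $K=1$. Putting wave packets in a few flavors adds a few groups. Any computational basis state has this form, with $K$ the number of distinct occupation patterns among its flavors. We assume $k\ge1$.

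For $0<\epsilon\le1/2$, set

$$
T=E|t|,\qquad P=L+K+M+\log\frac{N(2+T)}{\epsilon}.
$$

We call a quantity *computable* if $\ell$ bits of it can be found classically in time $\mathrm{poly}(P,\ell)$. The input data are assumed computable, and we count one- and two-qubit gates. A register of fixed-point coordinates represents a step function on a grid, so its state can be compared with a function in the $L^2$ norm.

**Theorem.** *There is a subspace $\mathcal V$, containing $\Psi_\varphi$ and invariant under every $\hat A$, and an isometry $\mathcal J:\mathcal V\to L^2(\mathbb C^{L\times k})$, both independent of $H$, such that:*

*(a) A circuit of $\mathrm{poly}(P)$ gates prepares $\mathcal J\Psi_\varphi$ with error $\epsilon$.*

*(b) A circuit of $(1+T)\,\mathrm{poly}(P)$ gates maps $\mathcal J\Psi$ to $\mathcal Je^{-iHt}\Psi$ with error $\epsilon$, for every unit vector $\Psi\in\mathcal V$.*

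*Both circuits use $\mathrm{poly}(P)$ qubits and can be generated classically in time $(1+T)\,\mathrm{poly}(P)$.*

The table compares the dependence on $N$, with $L$, $K$, $t$ and $\epsilon$ fixed.

| Method | Qubits | Gates |
|---|---|---|
| Trotter circuits [2–4] | $O(N)$ | at least linear in $N$ per step |
| Qubitization [5], fixed $G^2$ | $O(N)$ | $O(N^3)$ |
| Permutation symmetry [6], one qudit of dimension $q\le 2^L$ per flavor | $O(q\log N)$ | $N^{O(q)}$ |
| This work, fixed $G^2$ | $\mathrm{polylog}\,N$ | $N\,\mathrm{polylog}\,N$ |
| This work, fixed $\lambda$ | $\mathrm{polylog}\,N$ | $\mathrm{polylog}\,N$ |

Making each Trotter step cheap would not give the last line. For the error in the state, the commutator bounds of [18] require a number of order-$p$ steps that grows as $N^{1/p}$ at fixed $\lambda$. Our number of steps, Eq. (11), is bounded uniformly in $N$.

## 4 Gross-Neveu model on phase space

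From here on we use units with $E=1$. We take $t>0$, since $-H$ also has the form (1).

### 4.1 Encoding

Let $\mathcal V$ be the span of all states (2) with the given $N_b$ and $k_b$. Write $Z=(Z_1,\dots,Z_K)$ with $Z_b\in\mathbb C^{L\times k_b}$ and $|Z|^2=\operatorname{tr}Z^\dagger Z$. Define

$$
\psi_\varphi(Z)=c\,e^{-|Z|^2/2}\prod_b\det(Z_b^\dagger\varphi_b)^{N_b}. \tag{3}
$$

The normalization $c>0$ does not depend on $\varphi$, by unitary invariance.

**Lemma 1.** *The map $\Psi_\varphi\mapsto\psi_\varphi$ extends to a linear isometry $\mathcal J$ on $\mathcal V$. Under it, bilinears act by*

$$
(e^{-i\theta\hat A}\psi)(Z)=\psi(e^{i\theta A}Z). \tag{4}
$$

*Proof.* Inner products factorize over the groups, so consider one group. On the fermionic side, $\langle\Psi_\varphi|\Psi_{\varphi'}\rangle=\det(\varphi^\dagger\varphi')^N$. On the other side, put $Z=\varphi X+Y$ with $\varphi^\dagger Y=0$. Then

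$$
\langle\psi_\varphi|\psi_{\varphi'}\rangle=c^2\int\det(X)^N\det(X^\dagger\varphi^\dagger\varphi'+Y^\dagger\varphi')^N\,e^{-|X|^2-|Y|^2}\,dX\,dY .
$$

The Gaussian average of a polynomial in $\bar Y$ is its value at $Y=0$. The right side therefore equals $\det(\varphi^\dagger\varphi')^N\|\psi_\varphi\|^2$. The two Gram matrices agree, which gives the isometry. Finally, $e^{-i\theta\hat A}$ replaces each $\varphi_b$ by $e^{-i\theta A}\varphi_b$, and substituting this in (3) gives (4). ∎

We use (4) to define $\hat A$ on all of $L^2$, and write $\mathcal W=\mathcal J\mathcal V$. A unit vector $\psi\in\mathcal W$ has the following properties.

**(F1)** It is $e^{-|Z|^2/2}$ times a homogeneous polynomial in $\bar Z$ of degree $N_F=\sum_bN_bk_b\le NL$. Its degree in each row of $Z$ is at most $N$, in any orthonormal basis of $\mathbb C^L$. This holds because one row contributes a rank-one term to $Z_b^\dagger\varphi_b$, so each determinant is affine in that row.

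**(F2)** Under $|\psi|^2$, the variable $|Z|^2$ has the Gamma distribution of shape $N_F+Lk$. Markov's inequality for $e^{|Z|^2/2}$ shows that the weight outside the ball

$$
|Z|^2\le\rho^2:=2(N_F+Lk)+4\ln(1/\delta) \tag{5}
$$

is at most $\delta^2$.

**(F3)** We have $|\psi|\le1$, and every directional derivative is at most $|Z|+\sqrt{N_F}$. The first bound is Cauchy-Schwarz in the orthonormal monomial basis. The second follows in the same way, because differentiating the polynomial applies an annihilation operator of norm at most $\sqrt{N_F}$.

### 4.2 Mean-field flow

Define

$$
r_A(Z)=\operatorname{tr}(Z^\dagger AZ)-k\operatorname{tr}A,\qquad \xi_A=\hat A-r_A ,
$$

and abbreviate $r_a=r_{A_a}$, $\xi_a=\xi_{A_a}$. The rotation in (4) preserves $r_A$. Hence $\hat A$ and $r_A$ commute, $\xi_A$ is self-adjoint, and

$$
(e^{i\theta\xi_A}\psi)(Z)=e^{-i\theta r_A(Z)}\,\psi(e^{-i\theta A}Z). \tag{6}
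$$

Since $\hat A^2=2r_A\hat A-r_A^2+\xi_A^2$, we have the exact identity

$$
H=H_{\rm cl}+\frac1N\sum_ag_a\xi_a^2,\qquad H_{\rm cl}=\hat h+\frac1N\sum_ag_a\big(2r_a\hat A_a-r_a^2\big). \tag{7}
$$

The operator $H_{\rm cl}$ is first order in derivatives. Let $\Phi_s$ be the flow of the Hartree equation

$$
i\dot Z=\Big(h+\frac2N\sum_ag_ar_a(Z)A_a\Big)Z . \tag{8}
$$

The matrix in parentheses is Hermitian, so the flow preserves $|Z|$ and exists for all times. It also preserves volume, because each field $iAZ$ is divergence free and $r_A$ is constant along it. With $w=N^{-1}\sum_ag_ar_a^2$, the formula

$$
(U(s)\psi)(Z)=\exp\Big(i\int_0^sw(\Phi_{-u}Z)\,du\Big)\,\psi(\Phi_{-s}Z) \tag{9}
$$

therefore defines a strongly continuous unitary group.

For $\psi\in\mathcal W$, differentiation gives $\partial_sU(s)\psi=-iU(s)H_{\rm cl}\psi$ pointwise, and $H_{\rm cl}\psi\in L^2$. Thus $\mathcal W$ lies in the domain of the generator of $U$, which we also denote by $H_{\rm cl}$.

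### 4.3 Fluctuations

**Lemma 2.** *For a unit vector $\psi\in\mathcal W$, $\|A\|\le1$ and real $|s|\le1/2$,*

$$
\langle\psi|e^{s\xi_A}|\psi\rangle\le\exp\big(s^2(N+k)\operatorname{tr}A^2\big).
$$

*Proof.* Work in an eigenbasis of $A$, with eigenvalues $\alpha_i$, and let $z_i\in\mathbb C^k$ be the rows of $Z$. Decompose $\psi=\sum_{\mathbf n}\psi_{\mathbf n}$, where $\psi_{\mathbf n}$ has degree $n_i$ in $\bar z_i$. By (F1), $n_i\le N$.

The components lie in orthogonal eigenspaces of the phase rotations of the rows. On the eigenspace $\mathbf n$, the operator $\xi_A$ is multiplication by $\sum_i\alpha_i(n_i+k-|z_i|^2)$. Under the normalized density $|\psi_{\mathbf n}|^2$, the $|z_i|^2$ are independent Gamma variables of shapes $n_i+k$. The expectation in this component is therefore

$$
\prod_i\Big(\frac{e^{s\alpha_i}}{1+s\alpha_i}\Big)^{n_i+k}\le\exp\Big(s^2\sum_i(n_i+k)\alpha_i^2\Big),
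$$

where we used $u-\ln(1+u)\le u^2$ for $|u|\le1/2$. Averaging over $\mathbf n$ completes the proof. ∎

This bound holds on all of $\mathcal W$, so it remains valid at every time, whether or not the state stays close to a classical trajectory.

Fix an integer $\mu\ge4$ and put

$$
\nu=\max\big(1,\max_a\operatorname{tr}A_a^2\big)\le L,\qquad \kappa^{-2}=2\mu\nu(N+k)+4\mu^2,
$$

$$
p_\mu(\theta)=2\sum_{j=1}^{\mu}\frac{(2-2\cos\theta)^j}{j^2\binom{2j}{j}},\qquad B=\frac1{N\kappa^2}\sum_ag_a\,p_\mu(\kappa\xi_a).
$$

The relevant strength is

$$
\beta=\frac{\pi^2}{N\kappa^2}=\pi^2\Big(2\mu\nu\Big(1+\frac kN\Big)+\frac{4\mu^2}{N}\Big), \tag{10}
$$

which does not increase with $N$.

**Lemma 3.** *The operator $B$ is a real linear combination of the unitaries $e^{il\kappa\xi_a}$, $|l|\le\mu$, and the absolute values of its coefficients sum to at most $\beta$. For every unit vector $\psi\in\mathcal W$ and real $\tau$,*

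$$
\big\|e^{-i(H_{\rm cl}+B)\tau}\psi-e^{-iH\tau}\psi\big\|\le\beta|\tau|e^{-\mu/4}.
$$

*Proof.* We use the classical series $2\arcsin^2y=\sum_{j\ge1}(2y)^{2j}\big/\big(j^2\binom{2j}{j}\big)$, valid for $|y|\le1$. With $y=\sin(\theta/2)$ it gives $p_\infty(\theta)=\theta^2$ for $|\theta|\le\pi$.

The Fourier coefficients of $(2-2\cos\theta)^j$ have absolute sum $4^j$. Those of $p_\mu$ therefore have absolute sum at most $p_\infty(\pi)=\pi^2$. Since $\sum_a|g_a|\le1$, the first claim follows.

All terms of the series are nonnegative and periodic, so $0\le p_\mu(\theta)\le\theta^2$ for all real $\theta$. For $|\theta|\le1$ we have $2-2\cos\theta\le1$, and the omitted tail is at most $\pi^24^{-\mu-1}$. For $|\theta|>1$ we have $\theta^4\le e^{-\mu}e^{\mu|\theta|}$, because $\mu\ge4$. Hence

$$
\big(\theta^2-p_\mu(\theta)\big)^2\le\pi^416^{-\mu-1}+e^{-\mu}\big(e^{\mu\theta}+e^{-\mu\theta}\big).
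$$

Put $\theta=\kappa\xi_a$ and apply Lemma 2 with $s=\pm\mu\kappa$. The choice of $\kappa$ ensures $|s|\le1/2$ and $s^2\nu(N+k)\le\mu/2$. The expectation of the right side is then at most $3e^{-\mu/2}$. By (7),

$$
\|(H-H_{\rm cl}-B)\psi\|\le\frac{\sqrt3\,e^{-\mu/4}}{N\kappa^2}\le\beta e^{-\mu/4}.
$$

The exact trajectory $e^{-iHs}\psi$ stays in $\mathcal W$, so Duhamel's formula gives the second claim. ∎

## 5 Quantum circuits

Call a number *moderate* if its magnitude is at most $2^{\mathrm{poly}(P)}$. A product of $\mathrm{poly}(P)$ moderate numbers is moderate. Throughout, dimensions are at most $\mathrm{poly}(P)$ and $1/\delta$ is moderate.

A basis state of a register represents the normalized indicator function of a cubic cell of side $\eta$, inside a box of moderate size. A function is represented by its orthogonal projection onto these step functions.

Consider a function with a moderate Lipschitz constant on a region of moderate diameter. The region has moderate volume, so replacing the function by its values at cell centers changes it by at most $\delta$ in $L^2$, once $1/\eta$ is a large enough moderate number. We choose the box and $\eta$ last, so that they suffice for all the circuits below. Each register then has $\mathrm{poly}(P)$ qubits.

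Classical computations are run reversibly and uncomputed. All error bounds include the return of the work qubits to $|0\rangle$.

### 5.1 Two primitives

**Lemma 4.** *Let $p$ be a computable probability density on $\mathbb R$ with a moderate Lipschitz constant. Suppose a known interval $I$ with moderate endpoints carries mass at least $1-\delta^2$, and $|I|\max p\le\mathrm{poly}(P)$. Then $\sqrt p$ can be prepared with error $O(\delta)$ using $\mathrm{poly}(P)$ gates.*

*The same holds for a multivariate Gaussian density whose mean, covariance and inverse covariance are computable and moderate. The parameters may be read coherently from another register.*

*Proof.* Enlarge $I$ by a bounded factor so that its number of cells is a power of two, and prepare the uniform superposition over them. Choose $j\le\mathrm{poly}(P)$ and $p_*\ge\max p$ with $|I|p_*=\sin^{-2}\frac{\pi}{4j+2}$. Rotate a flag qubit to have amplitude $\sqrt{p/p_*}$.

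The flagged branch is proportional to the sampled $\sqrt p$, and its norm is $(1+O(\delta^2))\sin\frac\pi{4j+2}$. Then $j$ rounds of amplitude amplification [19] produce it with error $O(\delta)$, and with no parameter-dependent phase.

A multivariate Gaussian density is a product of one-dimensional conditional Gaussians, whose parameters follow from a Cholesky factorization. Prepare the coordinates in turn, dividing $\delta$ by the dimension. ∎

**Lemma 5.** *Let $\Phi:O\to O'$ be a diffeomorphism between open subsets of $\mathbb R^d$, let $|\omega|=1$ on $O$, and define the unitary*

$$
(Vf)(\Phi(z))=\omega(z)\,|\det D\Phi(z)|^{-1/2}f(z).
$$

*Let $\Lambda\ge2$ be moderate, and let $\Omega$ lie in the ball of radius $\Lambda$. Suppose that the $1/\Lambda$-neighborhoods of $\Omega$ and $\Phi(\Omega)$ lie in $O$ and $O'$. Suppose also that on these neighborhoods:*

- *$\omega$, $\Phi$, $\Phi^{-1}$ and their derivatives up to second order are bounded by $\Lambda$;*
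- *$\omega$, $\Phi$, $\Phi^{-1}$ and $D\Phi^{-1}$ are computable.*

*Then one circuit of $\mathrm{poly}(P)$ gates maps $f$ to $Vf$ with error $O(\delta)$, for every unit vector $f$ that has weight at most $\delta^2$ outside $\Omega$ and satisfies $|f|,|\nabla f|\le\Lambda$ on the neighborhood of $\Omega$. The data $\Phi$ and $\omega$ may depend on a control register.*

*Proof.* First apply the computable phase $\omega$. After enlarging $\Lambda$, we may assume $\omega=1$.

Let $\gamma(u)=(2\pi\sigma^2)^{-d/4}e^{-|u|^2/4\sigma^2}$. For $y\in O'$ write $z'=\Phi^{-1}(y)$ and $D_y=D\Phi(z')$. Consider the two unit vectors

$$
F_1(z,y)=f(z)\,\gamma\big(y-\Phi(z)\big),
$$

$$
F_2(z,y)=(Vf)(y)\,|\det D_y|^{1/2}\,\gamma\big(D_y(z-z')\big)=f(z')\,\gamma\big(D_y(z-z')\big).
$$

If $1/\sigma$ is moderate, Lemma 4 gives a circuit $C_1$ that produces $F_1$ from $f$ in the first register, by preparing a Gaussian in the second. It also gives a circuit $C_2$ that produces $F_2$ from $Vf$ in the second register, by preparing a Gaussian in the first. Control values outside $\Omega$, or outside $\Phi(\Omega)$, contribute an error $O(\delta)$ whatever the circuits do there.

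It suffices to show that $\|F_1-F_2\|=O(\delta)$. The required circuit is then $C_2^\dagger C_1$ followed by a swap.

Put $\zeta=\sqrt d/\delta$ and

$$
S=\{(z,y):z\in\Omega,\ |y-\Phi(z)|\le\sigma\zeta\}.
$$

By Chebyshev's inequality, $F_1$ has weight at least $1-2\delta^2$ on $S$. If $\sigma\zeta<\Lambda^{-2}$, Taylor's theorem gives, on $S$,

$$
|z-z'|\le\Lambda\sigma\zeta,\qquad \big|D_y(z-z')-(\Phi(z)-y)\big|\le\Lambda^3\sigma^2\zeta^2 .
$$

The function $\gamma$ is even, is bounded by $\sigma^{-d/2}$, and has Lipschitz constant at most $\sigma^{-d/2-1}$. Hence $|F_1-F_2|\le2\Lambda^4\zeta^2\sigma^{1-d/2}$ on $S$. The volume of $S$ is at most $(4\Lambda\sigma\zeta)^d$, so

$$
\|(F_1-F_2)1_S\|\le2\Lambda^4\zeta^2(4\Lambda\zeta)^{d/2}\,\sigma .
$$

The coefficient of $\sigma$ is moderate, so a moderate $1/\sigma$ makes this at most $\delta^2$. Then $F_2$, being a unit vector, also has weight $O(\delta^2)$ outside $S$. This gives $\|F_1-F_2\|=O(\delta)$. ∎

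### 5.2 State preparation: proof of (a)

The function (3) is a product over groups, so consider one group and drop its index. Begin with $\varphi$ equal to the first $k$ columns of the identity. The last $L-k$ rows of $Z$ are then in a Gaussian state, covered by Lemma 4. On the upper $k\times k$ block $X$ we need the amplitude

$$
\overline{\det X}^{\,N}e^{-|X|^2/2}.
$$

Write $X=QR$, with $Q$ unitary and $R$ upper triangular with positive diagonal. We use the Bartlett decomposition [20]. Under the density proportional to $e^{-|X|^2}$, the matrix $Q$ and the entries of $R$ are independent, and $R_{jj}$ has density $\varrho_{k-j+1}$, where

$$
\varrho_n(y)=\frac{2y^{2n-1}e^{-y^2}}{\Gamma(n)},\qquad y>0 .
$$

Multiplying the density by $|\det X|^{2N}=\prod_jR_{jj}^{2N}$ only replaces $\varrho_{k-j+1}$ by $\varrho_{N+k-j+1}$.

Each $\varrho_n$ that occurs satisfies Lemma 4. Its maximum is $O(1)$, and its logarithm has second derivative at most $-2$. An interval of length $O(\sqrt{\log(1/\delta)})$ around the mode $\sqrt{n-1/2}$ therefore suffices. Its Lipschitz constant is moderate, and its normalization is computable from Stirling's series, or directly for small $n$.

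Prepare a Gaussian $X$ together with $k$ auxiliary coordinates $y_j$ of amplitudes $\sqrt{\varrho_{N+k-j+1}}$. Apply Lemma 5 with $\omega=\overline{\det Q}^{\,N}$ and with the involution $\Phi$ that exchanges $R_{jj}\leftrightarrow y_j$, keeping $Q$ and the other entries of $R$ fixed.

Apart from its phase, $V$ takes the square root of a density to the square root of the pushed-forward density. The output is thus the required state of $X$ times $\prod_j\sqrt{\varrho_{k-j+1}(y_j)}$. We erase this second factor by running Lemma 4 backwards.

To check the hypotheses of Lemma 5, take

$$
\Omega=\{|X|\le\Lambda_0,\ \ \Lambda_0^{-1}\le R_{jj},\,y_j\le\Lambda_0\}.
$$

The density $\varrho_n$ gives mass at most $u^2$ to $[0,u]$ for $u\le1$, and the upper tails obey Markov's inequality. A moderate $\Lambda_0$ therefore leaves weight at most $\delta^2$ outside $\Omega$.

On $\Omega$ and its image, $|\det X|\ge\Lambda_0^{-k}$ and $|X|$ is moderate, so $\|X^{-1}\|$ is moderate. The same holds on neighborhoods of inverse-moderate width. There, Gram-Schmidt orthogonalization consists of polynomially many arithmetic operations and square roots, with moderate values and with denominators whose inverses are moderate. So $\Phi=\Phi^{-1}$ and $\omega$ are computable and have moderate derivatives. The input amplitude has moderate derivatives there as well.

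For general $\varphi$, complete it to a unitary $u$ and apply Lemma 5 to $Z\mapsto uZ$, using (F2) and (F3). Taking $\delta=\epsilon/\mathrm{poly}(K,L)$ proves (a). ∎

### 5.3 Time evolution: proof of (b)

Choose

$$
\mu=\Big\lceil C\log\frac{kL(2+T)}{\epsilon}\Big\rceil,\qquad \delta=e^{-\mu/4},\qquad n_{\rm st}=\Big\lceil\frac{\beta T}{\ln2}\Big\rceil,\qquad \tau=\frac{T}{n_{\rm st}}, \tag{11}
$$

with $C$ a large absolute constant. Then $\beta\tau\le\ln2$ and $\tau\le1$. By (10), $\beta=O(kL\mu^2)$, so $C$ can be chosen to make $n_{\rm st}\sqrt\delta$ as small a multiple of $\epsilon$ as we wish. It remains to implement one step with error $O(\sqrt\delta)$ and $\mathrm{poly}(P)$ gates.

**Dyson series.** Since $B$ is bounded,

$$
e^{-i(H_{\rm cl}+B)\tau}=\sum_{j\ge0}\frac{(-i\tau)^j}{j!}\,\mathbb E\big[U(\tau-s_j)\,B\,U(s_j-s_{j-1})\cdots B\,U(s_1)\big]. \tag{12}
$$

Here $s_1\le\dots\le s_j$ are the sorted values of $j$ independent uniform points in $[0,\tau]$. Truncating at order $O(\log(1/\delta))$ costs at most $\delta$ in operator norm.

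Expand each $B$ by Lemma 3. We obtain a combination of unitaries with total weight at most $e^{\beta\tau}\le2$. By (6) and (9), each of these unitaries has the form in Lemma 5, with a map $\Phi$ that preserves volume and $|Z|$.

**Each term satisfies Lemma 5.** Let $\Omega$ be the ball (5), and rescale $Z=\sqrt N\,\tilde Z$. Because $N_F\le NL$, we have $|\tilde Z|\le\mathrm{poly}(P)$ on the ball $|Z|\le\rho+1$. Equation (8) becomes

$$
i\dot{\tilde Z}=\Big(h+2\sum_ag_a\Big[\operatorname{tr}\tilde Z^\dagger A_a\tilde Z-\frac kN\operatorname{tr}A_a\Big]A_a\Big)\tilde Z .
$$

This is a cubic vector field, bounded together with its derivatives by $\mathrm{poly}(P)$ on that invariant ball. Grönwall's inequality bounds the first two derivatives of the flow by $e^{\mathrm{poly}(P)}$ for times $|s|\le1$.

The same polynomial bounds hold on a complex unit neighborhood of the ball, so solutions are analytic in time discs of radius $1/\mathrm{poly}(P)$. Thus $\mathrm{poly}(P)$ Taylor steps, each of order $\mathrm{poly}(P,\ell)$, compute the flow to $\ell$ bits. Rounding errors are amplified only by a moderate factor. The Jacobian and the phase in (9) are obtained in the same way, by appending their differential equations. The phase is $N$ times a polynomially bounded quantity, so it needs only $O(\log N)$ additional bits.

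The factors (6) are linear rotations with quadratic phases. A product of $\mathrm{poly}(P)$ factors of these two types therefore has computable data with moderate derivatives. Its dependence on the times $s_i$ is also Lipschitz with a moderate constant.

Together with (F2) and (F3), this has two consequences for each term $V$ and each unit vector $\psi\in\mathcal W$:

1. Rounding the $s_i$ to $\mathrm{poly}(P)$ bits changes $V\psi$ and $V^\dagger\psi$ by $O(\delta)$.
2. Lemma 5 applies to both inputs $\psi$ and $V^\dagger\psi$. Its unitary circuit $\tilde V$ therefore reproduces $V\psi$, and $\tilde V^\dagger$ reproduces $V^\dagger\psi$, with error $O(\delta)$.

**Combining the terms.** Round the times, absorb constant phases into the unitaries, and add equal multiples of $+1$ and $-1$ until the total weight is exactly 2. This gives a finite sum $\sum_\gamma c_\gamma V_\gamma$ with $c_\gamma\ge0$.

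A label $\gamma$ consists of the order $j$, a padding flag, and independent choices of times and of pairs $(a,l)$. The state $\sum_\gamma\sqrt{c_\gamma/2}\,|\gamma\rangle$ can therefore be prepared with $\mathrm{poly}(P)$ gates. Sorting the times is part of the classical computation inside $\tilde V_\gamma$.

Let $\mathsf W$ prepare this state, apply $\tilde V_\gamma$ controlled on $\gamma$, and undo the preparation. Its block on the zero label is $\mathsf A=\frac12\sum_\gamma c_\gamma\tilde V_\gamma$, with $\|\mathsf A\|\le1$.

For a unit vector $\psi\in\mathcal W$, put $\psi'=e^{-iH\tau}\psi\in\mathcal W$. The estimates above, with Lemma 3 at times $\pm\tau$, give

$$
\mathsf A\psi=\tfrac12\psi'+O(\delta),\qquad \mathsf A^\dagger\psi'=\tfrac12\psi+O(\delta).
$$

Let $\mathsf R=1-2|0\rangle\langle0|$ on the label register. As in [16], direct multiplication shows that $-\mathsf{WRW}^\dagger\mathsf{RW}$ has zero-label block $3\mathsf A-4\mathsf{AA}^\dagger\mathsf A$. This block maps $\psi$ to $\psi'+O(\delta)$. By unitarity, the component with a nonzero label has norm $O(\sqrt\delta)$.

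One step thus has error $O(\sqrt\delta)$. The ideal state stays in $\mathcal W$ and the circuits are unitary, so the errors of successive steps add, and the ancillas can be reused. The total error is $O(n_{\rm st}\sqrt\delta)\le\epsilon$. The gate count is $n_{\rm st}\,\mathrm{poly}(P)=(1+T)\,\mathrm{poly}(P)$. ∎

## 6 Return probability and OTOCs

By (4), the unitary $e^{-i\theta\hat A}$ is one application of Lemma 5. The same is true when the bilinear is summed over a single group $b$: it then rotates only $Z_b$, and it still preserves $\mathcal W$. Placing a flavor $f$ in its own group makes its Pauli operator $(-1)^{n^f_x}$ available in this way.

**Corollary.** *With circuits of $(1+T)\,\mathrm{poly}(P)$ gates on $\mathrm{poly}(P)$ qubits, one can:*

1. *estimate the return probability $\mathcal R(t)=|\langle\Psi_\varphi|e^{-iHt}|\Psi_\varphi\rangle|^2$ to additive error $\epsilon$, using $O(\epsilon^{-2})$ shots;*
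2. *estimate the OTOC $\langle\Psi_\varphi|W^\dagger(t)V^\dagger W(t)V|\Psi_\varphi\rangle$ with the same error and number of shots, where $V$ and $W$ are unitaries of the types just described;*
3. *sample the integer occupations $(n_1,\dots,n_L)$ at time $t$ within total variation distance $\epsilon$, using one shot per sample.*

*Proof.* For the first item, prepare the state, evolve it, undo the preparation and test for the all-zero outcome. For the second, apply a Hadamard test to the product of four evolutions and four rotations. For the third, apply phase estimation to $e^{2\pi in_x/2^\ell}$ with $2^\ell>N$. This is exact for ideal gates, and each controlled power is a single rotation (4). In every case the ideal intermediate states lie in $\mathcal W$ tensored with the control qubits, so the errors add. ∎

The theorem also covers problems outside field theory. With $K=k=1$, each flavor is a qudit of dimension $L$, and $\mathcal V$ is the symmetric subspace. The family (1) then includes the Lipkin-Meshkov-Glick model and the Bose-Hubbard model with $N$ bosons in mean-field scaling. For such two-body Hamiltonians, the running time $N^{O(L)}$ of [6] becomes polynomial in $L$ and $\log N$, at the price of polylogarithmic rather than logarithmic memory.

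## 7 Conclusion

We have shown that the $N$-flavor Gross-Neveu model at fixed 't Hooft coupling can be simulated with resources polynomial in the lattice size and in $\log N$. Firstly, this is an exponential reduction in the flavor dependence of both the qubit and gate counts of [2–5], and of the running time of [6]. Secondly, the guarantee concerns the full state, with a cost polylogarithmic in $1/\epsilon$, so it captures the finite-$N$ corrections to mean-field theory. Thirdly, the cost is nearly linear in time, including beyond the times of order $\log N$ at which an unstable mean-field trajectory ceases to describe the system.

The result has limits. It is an asymptotic statement for fault-tolerant machines. We have not optimized the polynomials, and direct circuits remain preferable for a few flavors. The cost grows polynomially with the number $K$ of distinct initial flavor states. Our additive estimate does not resolve an exponentially small return probability, and we prove no classical lower bound. It would be interesting to combine the construction with spatial locality to obtain a cost linear in $L$, and to extend it to matrix-valued fields, whose classical phase space grows with $N$.
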